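# Finite Planar Limit of Bosonic Matrix Theory and Dbrane Democracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Yang-Mills sector of Bosonic Matrix Theory, the reduced $SU(N)$ matrix integral with no mass term, stays finite in the planar limit. This holds in 26 dimensions and in every dimension $D\ge3$, a range which cannot be enlarged. The operator norms of the matrices, and of the propagator of each matrix in the background of the others, have moments bounded uniformly in $N$. Planar limits exist along subsequences, and each is an average over bounded master fields that solve the loop equations. The $O(D)$ symmetry is not spontaneously broken: symmetry-violating traces are of order $1/N$. In these master fields the matrix Dbrane charge density of every rank is nonzero, while every net charge vanishes. For $D\ge26$ we give explicit bounds on the extent of spacetime, which become exact at large $D$.

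## 1. Introduction

Any attempt to define string theory by a matrix integral has to answer one question before all others: does the integral have a large $N$ limit? For Yang-Mills matrix models the answer is not obvious. The action vanishes on commuting matrices of any size, so there is no classical potential to hold spacetime together. The coupling can be scaled away, so there is no small parameter.

Chaudhuri [1] proposed a 26-dimensional Bosonic Matrix Theory and made two claims about its $SO(2^{13})$ ground state. The first is that it has a finite, infrared stable planar limit. The second, called Dbrane democracy, is that it couples to antisymmetric potentials of all ranks at once. The arguments given there rest on symmetry and on matching to string theory, and the matrix integral is not estimated. We will prove precise versions of both claims for the Yang-Mills sector, in a flat Euclidean background and in any dimension $D\ge3$.

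We take this sector to be the reduced model [2]

$$
\mathcal Z_s=\int\prod_{\mu=1}^D dX_\mu\,e^{-S},\qquad
S=-\frac N4\sum_{\mu,\nu}{\rm Tr}[X_\mu,X_\nu]^2+\frac{Ns}2\sum_\mu{\rm Tr}X_\mu^2 ,
\tag{1}
$$

with $X_\mu$ traceless hermitian $N\times N$ matrices. The $X_\mu$ stand for the covariant derivatives of [1], allowed to range over the Lie algebra they generate. For gauge group $SO(2^{13})$ this means that $N$ is a multiple of $2^{13}$ (see the Appendix). The theory of interest has $s=0$, and our estimates are uniform for $0\le s\le1$.

At fixed $N$ the massless integral is well understood. Following numerical work of Krauth and Staudacher [3], Austing and Wheater [4] proved that it converges for $D\ge3$, $N\ge4$, and found the degree at which correlators begin to diverge. Their constants are not controlled as $N$ grows. Guionnet and Maurel-Segala [5] proved bounds uniform in $N$ for confining potentials. These cover $s>0$, but diverge as $s\to0$.

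For the planar massless theory there is strong evidence but, to our knowledge, no proof. Hotta, Nishimura and Tsuchiya [6] found a finite extent and unbroken rotational symmetry from the $1/D$ expansion and from simulations. The bootstrap studies of Li and Su [7] and Su [8] take finite planar moments, factorized loop equations and unbroken $O(D)$ symmetry as their input. Martina and Murali [9] find numerically that the matrices remain noncommuting as $s\to0$ when $D\ge3$.

To state our results, write ${\rm tr}=N^{-1}{\rm Tr}$, let $\|\cdot\|$ be the operator norm, let $\mathbb E$ be the expectation in (1), and set $m=D-1$. The kinetic operator of $X_\mu$ in the background of the other matrices, acting on traceless matrices, and the corresponding force are

$$
L_\mu=s+\sum_{\nu\ne\mu}[X_\nu,[X_\nu,\,\cdot\,]],\qquad J_\mu=L_\mu X_\mu .
$$

For a word $P$ in the $X$'s put $\partial_\mu P=\sum_{P=P'X_\mu P''}P'\otimes P''$, and extend linearly to polynomials. The following statements hold for all $D\ge3$ and $0\le s\le1$.

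**(A) Finite extent and mass gap.** *For each $k\geq1$ there are $N_0$ and $C$, depending only on $k$ and $D$, such that for $N\ge N_0$ the integral (1) converges and*

$$
\mathbb E\|X_\mu\|^k\le C,\qquad \mathbb E\|L_\mu^{-1}\|^k\le C .
\tag{2}
$$

**(B) Planar limit and unbroken symmetry.** *For each polynomial $P$ and all large $N$,*

$$
\mathbb E\sup_{O\in O(D)}\big|{\rm tr}P(OX)-{\rm tr}P(X)\big|^2\le C_P\,N^{-2}.
\tag{3}
$$

*At fixed $s$, every sequence $N\to\infty$ has a subsequence along which all correlators converge, $\mathbb E\prod_j{\rm tr}P_j\to\mathbb E\prod_j\tau(P_j)$, where $\tau$ is a random tracial state. Almost surely, $\tau$ is the law of $D$ bounded self-adjoint operators, is $O(D)$ invariant, and solves the loop equations*

$$
\tau(J_\mu P)=(\tau\otimes\tau)(\partial_\mu P).
\tag{4}
$$

We call a realization of $\tau$ with these properties a *phase*.

**(C) Dbrane democracy.** *For $1\le p\le D$ and distinct indices, let $Q=X_{[\mu_1}\cdots X_{\mu_p]}$ be the rank $p$ charge density. In every phase $\tau(Q^\dagger Q)>0$, while $\tau(Qw)=0$ for all words $w$ of length less than $p$, including $w=1$.*

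**(D) Explicit extent.** *Let $s=0$, $D\ge26$ and $t=\tau(X_1^2)$. Then $2mt^2\ge1$ in every phase, and*

$$
\mathbb E\,2mt^2\le\frac{1+2/m}{1-\theta},\qquad \theta=\frac{4(m+2)\sqrt{2m+1}}{(2m-21)^2}<1 .
\tag{5}
$$

Both restrictions in (A) are necessary. For $D=2$ the massless integral diverges, and at fixed $N$ its high moments diverge [4]. We do not prove that the phase is unique, which is why (B) refers to subsequences.

Section 2 bounds the propagator in terms of the size of the matrices. In section 3.1 we combine this bound with a rotational Ward identity to show that the matrices cannot be large. Section 3.2 passes from moments to operator norms and completes the proof of (A). Statements (B) and (C) are derived in section 3.3, and (D) in section 3.4.

## 2. Quantum Yang-Mills Matrix Theory

We begin with notation. Let $\mathcal H$ be the space of traceless hermitian matrices, with inner product $(X,Y)={\rm Tr}XY$ and norm $|X|$. The operation $X\times Y=i[X,Y]$ is a Lie bracket, and $(X\times Y,Z)$ is totally antisymmetric. Put $K_Y=[Y,[Y,\cdot\,]]$, so that $(Z,K_YZ)=|Y\times Z|^2$.

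We write ${\rm Sp}$ for the trace of an operator acting on matrices, and ${\rm sp}=N^{-2}{\rm Sp}$. If $Y\in\mathcal H$ has eigenvalues $y_i$, the nonzero eigenvalues of $K_Y$ are the nonzero $(y_i-y_j)^2$. Hence, for any orthonormal basis $Z_b$ of $\mathcal H$,

$$
\sum_b|Y\times Z_b|^2=2N|Y|^2,\qquad {\rm sp}\,K_Y^p\le4^p\,{\rm tr}Y^{2p}.
\tag{6}
$$

For a random positive operator $A$ let $[A]_p=(\mathbb E\,{\rm sp}A^p)^{1/p}$. For integers $p\ge2$ define

$$
L=L_1,\qquad G=L^{-1},\qquad g_p=[G]_p,\qquad \ell_p=(\mathbb E\,{\rm tr}X_1^{2p})^{1/2p}.
$$

Until the end of section 3.2 we take $0<s\le1$. These quantities are then finite, and integration by parts gives no boundary terms. Constants $C$ may depend on $p$ and $D$, but never on $N$ or $s$.

The action is quadratic in each matrix separately. Let $\mathbb E_\mu$ denote the average over $X_\mu$ with the other matrices fixed. Under $\mathbb E_\mu$, the matrix $X_\mu$ is a centered Gaussian with covariance $(NL_\mu)^{-1}$. The force $J_\mu=N^{-1}\nabla_\mu S$ is therefore Gaussian with covariance $L_\mu/N$. The completeness relation $\sum_a e_aBe_a=({\rm Tr}B)\mathbf 1$, for an orthonormal basis of all hermitian matrices, gives

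$$
\mathbb E_\mu J_\mu^2=H_\mu+{\rm tr}H_\mu+s(1-N^{-2}),\qquad H_\mu=\sum_{\nu\ne\mu}X_\nu^2 .
\tag{7}
$$

The Khintchine inequality (A1) of the Appendix then yields $(\mathbb E\,{\rm tr}J_\mu^{2p})^{1/p}\le p(2m\ell_p^2+s)$. Thus the force, although cubic in $X$, is only as large as the first power of $X$. By (6), the operator $\Lambda=\sum_{\mu\ge2}K_{J_\mu}$ obeys

$$
[\Lambda]_p\le8m^2p\,(\ell_p^2+s).
\tag{8}
$$

We will now prove the basic estimate of this paper:

$$
g_p\le100\,p\,(\ell_p^2+s)\qquad(D\ge3).
\tag{9}
$$

It was suggested by Dabrowski's theorem in free probability [10], where loop equations for at least two variables give lower bounds on commutators. We need a finite $N$ estimate with exactly the power of $\ell_p$ shown, and we obtain it from a Laplacian.

Let $\Psi=-{\rm Sp}\,G^{p-1}/(p-1)$, a function of $X_2,\dots,X_D$. Sums over $\mu$ in the rest of this section run over these $m$ matrices. Let $Z_a$ be an orthonormal eigenbasis of $L$, with eigenvalues $\lambda_a$ in increasing order, and define

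$$
V^\mu_{ab}=Z_b\times(X_\mu\times Z_a),\qquad v_{ab}=\sum_\mu|V^\mu_{ab}|^2,\qquad c_{ab}=|Z_a\times Z_b|^2 .
$$

From (6),

$$
\sum_bc_{ab}=2N,\qquad\sum_bv_{ab}=2N(\lambda_a-s).
\tag{10}
$$

With the basis held fixed, the gradient of $(Z_a,LZ_b)$ with respect to $X_\mu$ is $V^\mu_{ab}+V^\mu_{ba}$. Also $\Delta L=4mN$, by (6), where $\Delta$ is the flat Laplacian in $X_2,\dots,X_D$. Second order perturbation theory gives

$$
\Delta\Psi=4mN\,{\rm Sp}\,G^p-\sum_{a,b}w_{ab}\sum_\mu|V^\mu_{ab}+V^\mu_{ba}|^2,\qquad
w_{ab}=\sum_{j=1}^p\lambda_a^{-j}\lambda_b^{\,j-p-1}.
\tag{11}
$$

To control the negative term we use the Jacobi identity twice:

$$
V^\mu_{ba}-V^\mu_{ab}=X_\mu\times(Z_a\times Z_b),\qquad
\sum_\mu X_\mu\times(V^\mu_{ba}+V^\mu_{ab})=-(\lambda_b-\lambda_a)\,Z_a\times Z_b .
$$

Take the inner product of the first equation with $V^\mu_{ba}+V^\mu_{ab}$, sum over $\mu$, and insert the second. The result is

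$$
v_{ba}-v_{ab}=(\lambda_b-\lambda_a)\,c_{ab}.
$$

Consequently

$$
\sum_\mu|V^\mu_{ab}+V^\mu_{ba}|^2\le3v_{ab}+\tfrac32v_{ba}=\tfrac92v_{ab}+\tfrac32(\lambda_b-\lambda_a)c_{ab}.
$$

For $a\le b$ we have $w_{ab}\le p\lambda_a^{-p}\lambda_b^{-1}$ and $w_{ab}(\lambda_b-\lambda_a)\le\lambda_a^{-p}$. The symmetric sum in (11) is at most twice its part with $a\le b$. Using (10), we find

$$
\Delta\Psi\ge(4m-6)N\,{\rm Sp}\,G^p-9p\,\Sigma,\qquad \Sigma=\sum_{a\le b}\lambda_a^{-p}\lambda_b^{-1}v_{ab}.
\tag{12}
$$

This is where the dimension enters: $4m-6\ge m$ precisely when $D\ge3$.

To bound $\Sigma$, extend the sum to all $b$ and note that $\sum_b\lambda_b^{-1}|Z_b\times W|^2=N\,\mathbb E_1|X_1\times W|^2$ for any $W$ not depending on $X_1$. Define $\mathsf A:\mathcal H\to\mathcal H^m$ by $\mathsf AZ=(X_\mu\times Z)_\mu$. Then

$$
\Sigma\le N\,\mathbb E_1{\rm Sp}\big[(K_{X_1}\otimes\mathbf 1_m)\,\mathsf AG^p\mathsf A^T\big].
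$$

Since $\mathsf A^T\mathsf A=L-s$, the nonzero eigenvalues of $\mathsf AG^p\mathsf A^T$ are $(\lambda_a-s)\lambda_a^{-p}\le\lambda_a^{1-p}$. Hölder's inequality for traces and (6) give

$$
\mathbb E\Sigma\le4m^{1/p}N^3\,\ell_p^2\,g_p^{p-1}.
\tag{13}
$$

On the other hand, integration by parts gives

$$
\mathbb E\Delta\Psi=\mathbb E\,\nabla S\cdot\nabla\Psi=2N\,\mathbb E\sum_a\lambda_a^{-p}\sum_\mu(J_\mu\times Z_a,\,X_\mu\times Z_a).
$$

The inner sum is at most $\lambda_a^{1/2}(Z_a,\Lambda Z_a)^{1/2}$. By the Cauchy-Schwarz and Hölder inequalities,

$$
\mathbb E\Delta\Psi\le2N\big(\mathbb E\,{\rm Sp}\,G^p\big)^{1/2}\big(\mathbb E\,{\rm Sp}\,G^{p-1}\Lambda\big)^{1/2}\le2N^3g_p^{\,p-1/2}\,[\Lambda]_p^{1/2}.
\tag{14}
$$

Set $u=p(\ell_p^2+s)$. Combining (8) with (12)–(14) and dividing by $mN^3g_p^{p-1}$, we obtain $g_p\le6\sqrt{ug_p}+36u$. This implies (9).

## 3. Planar Limit and Matrix Algebras

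### 3.1 Rotational Ward Identity and Finite Moments

Let $Y=X_2$, and work in a basis where $Y$ is diagonal. Its eigenvalues $y_i$ are almost surely distinct. Define

$$
U_{ij}=N\,\mathbb E_1|(X_1)_{ij}|^2,\qquad\Gamma_{ij}=N\,\mathbb E_1(X_1)_{ii}(X_1)_{jj}.
$$

Extend $G$ complex linearly, and by zero on the identity. The $U_{ij}$ are its diagonal elements in the basis of matrix units, and $\Gamma$ is its compression to diagonal matrices. Together with $L\ge K_Y+s$, this gives

$$
U_{ij}\le\frac1{(y_i-y_j)^2}\ \ (i\neq j),\qquad
\frac1{N^2}\sum_{i,j}U_{ij}^p\le{\rm sp}\,G^p,\qquad
\|\Gamma\|\le N^{2/p}({\rm sp}\,G^p)^{1/p}.
\tag{15}
$$

Let $f(y)$ be a smooth function, which may also depend on $Y$ through traces of smooth functions of $Y$. We assume polynomial bounds on $f$ and its derivatives. Write $\dot f_j(y)$ for its derivative with respect to $y_j$ at fixed argument $y$, and

$$
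f[y_i,y_j]=\frac{f(y_i)-f(y_j)}{y_i-y_j},\qquad f[y_i,y_i]=f'(y_i).
$$

The quantity $\mathbb E\,{\rm tr}X_1f(Y)$ is unchanged by the rotation $\delta Y=X_1$, $\delta X_1=-Y$. Taking $\mathbb E_1$ in its variation, we obtain the Ward identity

$$
\mathbb E\,{\rm tr}\,Yf(Y)=\mathbb E\,\frac1{N^2}\sum_{i,j}\Big(f[y_i,y_j]\,U_{ij}+\dot f_j(y_i)\,\Gamma_{ij}\Big).
\tag{16}
$$

In the language of probability, $G/N$ supplies a Stein kernel for $Y$.

We now show that $\ell=\ell_p$ is bounded. We may assume $\ell\ge1$, so that $g_p\le C\ell^2$ by (9). Let $F_{ij}\ge0$ be the divided difference of $y^{2p-1}$. Then (16) reads

$$
\ell^{2p}=\mathbb E\,N^{-2}\sum_{i,j}F_{ij}U_{ij}.
\tag{17}
$$

Call a pair *near* if $|y_i-y_j|\le1$, and let $\rho_i$ be the fraction of indices $j$ near $i$. We fix $0<\delta<1$ and divide the sum into three parts.

*Pairs that are not near.* Here $U_{ij}\le1$, so the contribution is at most $C\ell^{2p-2}$.

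*Near pairs with $\rho_i\le\delta$.* Here $F_{ij}\le C(1+|y_i|)^{2p-2}$. By Hölder's inequality and (15), the contribution is at most

$$
Cg_p\,(\delta\ell^{2p})^{1-1/p}\le C\delta^{1/2}\ell^{2p}.
$$

*Near pairs with $\rho_i>\delta$.* We use (16) again, with a test function adapted to the clusters of eigenvalues. Choose a smooth, compactly supported $\chi\ge0$ equal to one on $[-2,2]$, and put

$$
f(y)=\frac1N\sum_j\kappa(y,y_j),\qquad\kappa(y,z)=(2p-1)\int_0^yx^{2p-2}\chi(x-z)\,dx .
$$

This $f$ is nondecreasing, and $f[y_i,y_j]\ge\rho_iF_{ij}$ for near pairs. Both $|\kappa|$ and $|\partial_z\kappa|$ are at most $C|y|^{2p-2}$. The left side of (16) is therefore at most $C\ell^{2p-1}$. Since $\sum_j|\Gamma_{ij}|\le N^{1/2}\|\Gamma\|$, the last term of (16) is at most

$$
CN^{-3/2}\,\mathbb E\big[\|\Gamma\|\,{\rm tr}Y^{2p-2}\big]\le CN^{2/p-3/2}g_p\,\ell^{2p-2}\le CN^{-1/2}\ell^{2p}
$$

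in absolute value. These pairs thus contribute at most $C\delta^{-1}(\ell^{2p-1}+N^{-1/2}\ell^{2p})$ to (17).

Adding the three parts and dividing by $\ell^{2p}$,

$$
1\le C\delta^{1/2}+C\delta^{-1}N^{-1/2}+C\delta^{-1}\ell^{-1}.
$$

Choose $\delta$ so that the first term is below $1/3$, and then $N$ so large that the second is also below $1/3$. This bounds $\ell$. With (9) we conclude that

$$
\ell_p\le C,\qquad g_p\le C\qquad\text{for }N\ge N_0(p),
\tag{18}
$$

uniformly in $s$.

### 3.2 Finite Extent and Mass Gap

Bounded moments still allow a few eigenvalues to escape to infinity. We exclude this by a level set iteration of De Giorgi's type. Fix a large $r$, and let $r_n=r-2^{-n}$ for $n\ge0$. Choose smooth nondecreasing functions $f_n$, equal to zero below $r_n$ and to one above $r_{n+1}$, with $f_n'\le2^{n+2}$. Let $\sigma_n$ be the fraction of the $y_i$ above $r_n$, and put

$$
a_n={\rm tr}f_n(Y),\qquad B_n=\sum_{k=0}^n16^ka_k .
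$$

Note that $\sigma_{n+1}\le a_n\le\sigma_n$.

Let $\phi$ be a smooth function with values in $[0,1]$, equal to one below $1$ and to zero above $2$. For $n\ge1$ we apply (16) to $f=\phi(B_{n-1})f_n$. Only configurations with $B_{n-1}\le2$ contribute, and for these

$$
\sigma_k\le32\cdot16^{-k},\qquad0\le k\le n.
$$

The left side of (16) is at least $(r-1)\,\mathbb E[\phi(B_{n-1})a_n]$. Let $\gamma=({\rm sp}\,G^4)^{1/4}$, so that $\mathbb E\gamma\le C$. There are three kinds of terms on the right side.

First, the pairs with $y_i,y_j>r_{n-1}$ contribute at most $2^{n+2}\sigma_{n-1}^{3/2}\gamma\le C\,32^{-n}\gamma$, by Hölder's inequality.

Second, a pair with $y_j\le r_{n-1}$ has $f_n[y_i,y_j]U_{ij}\le f_n(y_i)(r_n-y_j)^{-3}$. Sorting the $y_j$ by level,

$$
\frac1N\sum_{y_j\le r_{n-1}}(r_n-y_j)^{-3}\le8+\sum_{k=1}^{n-1}8^{k+1}\sigma_{k-1}\le C_0 ,
$$

with $C_0$ an absolute constant. These pairs and their transposes contribute at most $2C_0\,\phi(B_{n-1})a_n$.

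Third, $\dot f_j(y_i)=N^{-1}\phi'(B_{n-1})f_n(y_i)b'(y_j)$, where $b=\sum_{k<n}16^kf_k$. The $f_k'$ are nonzero on disjoint intervals, so

$$
{\rm tr}\,b'(Y)^2\le\sum_{k<n}16^{2k}4^{k+2}\sigma_k\le C\,64^n .
$$

By (15) the $\Gamma$ term is at most $CN^{-3/2}\gamma\,\sigma_n^{1/2}8^n$. It vanishes unless $\sigma_n\ge1/N$, so it is at most $C\gamma\,\sigma_n^28^n\le C\,32^{-n}\gamma$.

For $r\ge2C_0+2$ the second contribution can be absorbed on the left, leaving

$$
\mathbb E[a_n;\,B_{n-1}\le1]\le C\,32^{-n}.
$$

By (18) we also have $\mathbb Ea_n\le\mathbb E\sigma_0\le Cr^{-2p}$. If some $y_i\ge r$, then $a_n\ge1/N$ for every $n$, and $B_n$ eventually exceeds one. Stop the sum at the first such $n$, and take the geometric mean of our two bounds with weights $9/10$ and $1/10$:

$$
\mathbb P\big(\max_i y_i\ge r\big)\le\mathbb Ea_0+\sum_{n\ge1}16^n\,\mathbb E[a_n;\,B_{n-1}\le1]\le Cr^{-p/5}\sum_{n\ge0}2^{-n/2}.
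$$

By $O(D)$ invariance of the measure, the event $\Omega=\{\max_\mu\|X_\mu\|\le r\}$ therefore satisfies

$$
\mathbb P(\Omega^c)\le Cr^{-p/5}\qquad(r\ge1,\ N\ge N_0(p)).
\tag{19}
$$

We turn to the gap. The method is to show that no projection nearly commutes with both $X_2$ and $X_3$, and then to apply Cheeger's inequality, as is done for quantum expanders [11].

Fix a projection $\Pi$ of rank $1\le k\le N/2$ and a number $0<\epsilon<1$. Let $E_\mu$ be the event $|\Pi\times X_\mu|\le2\epsilon\sqrt k$. This confines the block off-diagonal part of $X_\mu$ to a ball in real dimension $d=2k(N-k)\ge kN$. If the other matrices have norm at most $r$, then $L_\mu\le4Dr^2$, and the conditional density of that part is at most $(4Dr^2N/2\pi)^{d/2}$. A ball of radius $R$ has volume at most $(2\pi eR^2/d)^{d/2}$. The conditional probability of $E_\mu$ is then at most

$$
\omega=(7\sqrt D\,r\epsilon)^d .
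$$

Let $\Omega'$ be the event $\mathbb E_2\mathbf 1_\Omega\ge1/2$. It does not depend on $X_2$, it implies $\|X_\nu\|\le r$ for $\nu\ne2$, and $\mathbb P(\Omega'^c)\le2\,\mathbb P(\Omega^c)$. Conditioning first on all matrices but $X_2$, and then on all but $X_3$,

$$
\mathbb P(E_2\cap E_3\cap\Omega')\le\omega\,\mathbb P(E_3\cap\Omega')\le2\omega\,\mathbb P(E_3\cap\Omega)\le2\omega^2 .
$$

The rank $k$ projections have an operator norm net of mesh $\eta=\epsilon/3r$ with at most $(24r/\epsilon)^d$ points (see the Appendix). On $\Omega$, replacing $\Pi$ by its nearest net point changes $|\Pi\times X_\mu|$ by at most $2r\eta\sqrt{2k}\le\epsilon\sqrt k$. Take $\epsilon=(2400Dr^4)^{-1}$. The sum of $2\omega^2$ over the net is then at most $2(2r)^{-kN}$.

Summing over $k$, we find that outside an event of probability $3\,\mathbb P(\Omega^c)+4(2r)^{-N}$, the event $\Omega$ holds and

$$
|\Pi\times X_2|^2+|\Pi\times X_3|^2\ge\epsilon^2\,{\rm rank}\,\Pi\qquad\text{whenever }{\rm rank}\,\Pi\le N/2 .
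\tag{20}
$$

Given $Z\in\mathcal H$, diagonalize it, and give the pair $(i,j)$ the weight $|(X_2)_{ij}|^2+|(X_3)_{ij}|^2$. The weights at each vertex sum to at most $2r^2$. By (20), the weight leaving any set $I$ of at most $N/2$ vertices is at least $\epsilon^2|I|/2$. Cheeger's inequality (A2) gives

$$
(Z,(K_{X_2}+K_{X_3})Z)\ge\frac{\epsilon^4}{8r^2}|Z|^2\geq\frac{|Z|^2}{Cr^{18}} .
$$

Since $p$ in (19) is arbitrary, any given moment of $\|X_\mu\|$ or of $\|(K_{X_2}+K_{X_3})^{-1}\|$ is bounded for large $N$, uniformly in $s$. The latter norm dominates $\|G\|$.

It remains to remove the mass. By (18),

$$
-\partial_s\log\mathcal Z_s=\tfrac12DN^2\,\mathbb E\,{\rm tr}X_1^2\le CN^2 .
$$

Monotone convergence gives $\mathcal Z_0\le e^{CN^2}\mathcal Z_1<\infty$, and carries both moment bounds to $s=0$. This proves (A).

### 3.3 Unbroken $O(D)$ Symmetry and Dbrane Democracy

Let $\Phi$ be a polynomial in normalized traces of words. Then $N|\nabla_1\Phi|^2$ is bounded by a polynomial in $\max_\mu\|X_\mu\|$ that does not depend on $N$. The Gaussian Poincaré inequality for $\mathbb E_1$, together with (A), gives

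$$
\mathbb E|\Phi-\mathbb E_1\Phi|^2\le N^{-1}\,\mathbb E\big[\|G\|\,|\nabla_1\Phi|^2\big]\le CN^{-2}.
\tag{21}
$$

Let $T$ be the tensor with components ${\rm tr}X_{\mu_1}\cdots X_{\mu_k}$, and let $R$ be the reflection $X_1\to-X_1$. The conditional Gaussian is even, so $\mathbb E_1RT=\mathbb E_1T$. Hence (21) gives $\mathbb E|RT-T|^2\le CN^{-2}$. By invariance of the measure, the same bound holds for every reflection.

Each $O\in O(D)$ is a product of at most $D$ reflections, so $\mathbb E|OT-T|^2\le CN^{-2}$. The Haar average $\bar T$ of $OT$ then satisfies $\mathbb E|T-\bar T|^2\le CN^{-2}$. Since $\sup_O|OT-T|\le2|T-\bar T|$, we have proved (3). The case $k=2$ controls the moment of inertia tensor, the usual order parameter for rotational symmetry breaking [6].

Next take $\Phi={\rm tr}(J_1P)-({\rm tr}\otimes{\rm tr})(\partial_1P)$. Integration by parts over traceless matrices gives

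$$
\mathbb E_1\Phi=-N^{-2}\,\mathbb E_1\sum_{P=P'X_1P''}{\rm tr}P'P''.
$$

With (21) this implies $\mathbb E|\Phi|^2\le CN^{-2}$. The loop equations thus hold on typical configurations, with no assumption of factorization.

By (A), the countable family consisting of $\max_\mu\|X_\mu\|$ and the traces of all words is tight, and each product of its members is uniformly integrable for large $N$. Along a subsequence it converges in law, and in all joint moments, to a limit $(R_\infty,\tau)$. Positivity, cyclicity and the bound $|\tau(w)|\le R_\infty^{\,{\rm length}(w)}$ pass to the limit. The GNS construction therefore represents $\tau$ by bounded self-adjoint operators. The estimates just proved give $O(D)$ invariance and (4) almost surely. This proves (B).

For later use, put $P=X_1$ and $P=J_\nu$ in (4). With $t=\tau(X_1^2)$,

$$
st+m\,\tau\big(-[X_1,X_2]^2\big)=1,\qquad\tau(J_\mu J_\nu)=(s+2mt)\,\delta_{\mu\nu}.
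\tag{22}
$$

Since $\mathbb E\tau(X_1^4)$ is bounded uniformly in $s$, the first equation shows that the squared commutator tends to $1/m$ in mean as $s\to0$, while the squared anticommutator stays bounded in mean. This establishes the noncommutativity at strong coupling observed in [9], with $N\to\infty$ taken first.

We come to Dbrane democracy. In a matrix model, the antisymmetric potentials couple through Chern-Simons terms to the antisymmetrized products $Q$ and their multipole moments [12]. For even $p$, $Q$ is proportional to a component of $F\wedge\cdots\wedge F$, with $F_{\mu\nu}=[X_\mu,X_\nu]$. Closure of a matrix-valued Lorentz algebra brings in tensors of higher rank [1,13], but closure does not decide whether a given density survives in the ground state. The loop equations do, by an argument of Mai, Speicher and Weber [14] which we reproduce.

Call a polynomial $P$ *null* if $\tau(P^\dagger P)=0$, or equivalently if $\tau(PR)=0$ for all polynomials $R$. For null $P$, apply (4) to $PR$. The left side vanishes, and so do the terms in which $\partial_\mu$ acts on $R$. What remains says that

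$$
\delta_\mu P=(\tau\otimes{\rm id})(\partial_\mu P)
$$

is null. If $P\ne0$, choose a word $X_{\mu_1}\cdots X_{\mu_k}$ of highest degree in $P$, with coefficient $c\ne0$. Then $\delta_{\mu_k}\cdots\delta_{\mu_1}P=c$ is null, contradicting $\tau(1)=1$.

Hence no nonzero polynomial is null, and $\tau(Q^\dagger Q)>0$ for every rank, even or odd. If $w$ has length less than $p$, some index of $Q$ is absent from $w$. Reflection in that direction reverses the sign of $Qw$, so $\tau(Qw)=0$. This proves (C).

### 3.4 Extent of Spacetime in Twenty-Six Dimensions

Let $s=0$ and $m\ge25$. From $\tau(J_1X_1)=1$, (22) and the Cauchy-Schwarz inequality, $2mt^2\ge1$.

For the upper bound, work along a convergent subsequence and define

$$
\alpha=\mathbb E\tau(X_1^2X_2^2),\qquad\beta=\mathbb E\tau(X_1X_2X_1X_2),\qquad h=\mathbb E\tau(H_1^2).
$$

Equation (22) gives $\alpha-\beta=1/2m$. Rotational invariance gives $\mathbb E\tau(X_1^4)=2\alpha+\beta\le3\alpha$. Thus

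$$
m^2\,\mathbb Et^2\le h\le m(m+2)\,\alpha .
\tag{23}
$$

It suffices to prove $\beta\le\theta\alpha$.

By (10), the sum $\Sigma$ in (12) is at most $2N\,{\rm Sp}\,G^p$. Inserting this in (12) and using (14) at $p=2$, we obtain

$$
g_2\le\frac{[\Lambda]_2}{(2m-21)^2}.
\tag{24}
$$

This persists at $s=0$ for large $N$, by (A) and dominated convergence.

Let $M=\sum_{\mu\ge2}J_\mu^2$. Because the $J_\mu$ are traceless,

$$
{\rm sp}\,\Lambda^2=2\,{\rm tr}M^2+2({\rm tr}M)^2+4\sum_{\mu,\nu\ge2}({\rm tr}J_\mu J_\nu)^2 .
$$

By (7) and (A1), $\mathbb E\,{\rm tr}M^2\le m^2\,\mathbb E\,{\rm tr}J_1^4\le12m^2\,\mathbb E\,{\rm tr}H_1^2$. By (22) and (23), the expectations of the other two terms have limits at most $8m^2h$ and $16mh$. Therefore

$$
\limsup\,[\Lambda]_2^2\le16m(2m+1)\,h .
\tag{25}
$$

Finally, let $\mathsf WZ=\sum_{\nu\ge2}X_\nu ZX_\nu$, acting on all hermitian matrices. Averaging over $X_1$ gives

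$$
m\,\mathbb E\,{\rm tr}X_1X_2X_1X_2=\mathbb E\,{\rm sp}(G\mathsf W)\le g_2\,(\mathbb E\,{\rm sp}\mathsf W^2)^{1/2}.
$$

Here ${\rm sp}\mathsf W^2=\sum_{\mu,\nu\ge2}({\rm tr}X_\mu X_\nu)^2$, whose expectation tends to $m\,\mathbb Et^2\le h/m$. With (23)–(25),

$$
m\beta\le\frac{4\sqrt{2m+1}}{(2m-21)^2}\,h\le m\theta\alpha .
$$

The function $\theta$ decreases with $m$, and equals $108\sqrt{51}/841<1$ at $m=25$. Hence $\alpha\le1/(2m(1-\theta))$, and (23) gives (5). This proves (D).

These bounds hold along every convergent subsequence. In 26 dimensions they read

$$
0.141\le\liminf_{N\to\infty}\mathbb E\,{\rm tr}X_1^2\le\limsup_{N\to\infty}\mathbb E\,{\rm tr}X_1^2\le0.511 .
$$

At large $D$ both limits equal $(2D)^{-1/2}\big(1+O(D^{-1/2})\big)$. This is the leading term of the $1/D$ expansion of [6], obtained here without interchanging the large $N$ and large $D$ limits.

## 4. Conclusions

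The Yang-Mills sector of Bosonic Matrix Theory needs no infrared regulator. Quantum fluctuations lift its flat directions uniformly in $N$, and its planar phases have finite extent and full rotational symmetry. Dbrane democracy holds for the charge densities: all ranks are present in every phase. It does not hold for the net charges, all of which vanish.

Our results also supply the main hypotheses of the bootstrap. Any inequality derived from positivity, the factorized loop equations and $O(D)$ invariance now applies to every phase of the actual integral. The studies [7,8] assume in addition that the symmetry $X_\mu\to X_\mu^T$ is unbroken, which we have not shown.

The principal remaining question is whether the phase is unique. Uniqueness would give convergence of the full sequence in $N$, and factorization of the correlators. We have also left aside the vierbein, dilaton and dynamical $p$-form matrices of [1], for which a convergent measure has yet to be specified, and we make no claim about the conjectured match with a tachyon-free string vacuum.

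## Appendix: Matrix Algebra and Standard Inequalities

*The algebra of covariant derivatives.* In [1] the covariant derivative has the form $\Omega\otimes\mathbf 1+gA^i\otimes t^i$, with $n\times n$ hermitian coefficients, $n\ge2$, and generators $t^i$ of $SO(k)$, $k=2^{13}$. Work with the complexified Lie algebra that these generate. We have $[a\otimes t,b\otimes t]=[a,b]\otimes t^2$, and for $k\ge3$ the squares of antisymmetric matrices span the symmetric ones. The algebra therefore contains $a\otimes u$ for every traceless $a$ and every $u$. The relation $[a\otimes u,a\otimes v]=a^2\otimes[u,v]$ supplies the remaining traceless matrices. The hermitian elements thus fill out $u(nk)$, whose trace part drops out of the commutators in (1).

*Khintchine inequality* [15]. A hermitian matrix $J$ with jointly Gaussian, centered entries satisfies

$$
\mathbb E\,{\rm tr}J^{2p}\le(2p-1)!!\;{\rm tr}(\mathbb EJ^2)^p,\qquad(2p-1)!!\le p^p .
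\tag{A1}
$$

*Nets of projections* [16]. Fix a projection $\Pi_0$ of rank $k$. By the decomposition into principal angles, every rank $k$ projection is $e^{i\Theta}\Pi_0e^{-i\Theta}$, with $\Theta$ hermitian, block off-diagonal and $\|\Theta\|\le\pi/2$. This parametrization is 2-Lipschitz in operator norm. A volume comparison in the $d$-dimensional space of $\Theta$'s gives an $\eta$-net with at most $(1+2\pi/\eta)^d\le(8/\eta)^d$ points, for $\eta\le1$.

*Cheeger inequality.* Let $w_{ij}\ge0$ be symmetric, with $\sum_jw_{ij}\le\bar w$. Suppose $\sum_{i\in I,\,j\notin I}w_{ij}\ge c|I|$ whenever $|I|\le N/2$. Then for $\sum_iz_i=0$,

$$
\sum_{i<j}w_{ij}(z_i-z_j)^2\ge\frac{c^2}{2\bar w}\sum_iz_i^2 .
\tag{A2}
$$

To see this, let $x$ be the positive or the negative part of $z$ minus its median. Summing over the level sets of $x^2$, and then using the Cauchy-Schwarz inequality,

$$
c\sum_ix_i^2\le\sum_{i<j}w_{ij}|x_i^2-x_j^2|\le\Big(\sum_{i<j}w_{ij}(x_i-x_j)^2\Big)^{1/2}\Big(2\bar w\sum_ix_i^2\Big)^{1/2}.
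$$

This is (A2) for $x$. Adding the two parts gives (A2) for $z$, since shifting a vector of zero mean can only increase its norm.

## References

[1] S. Chaudhuri, *Bosonic Matrix Theory and Matrix Dbranes*, hep-th/0205306.

[2] T. Eguchi and H. Kawai, Phys. Rev. Lett. 48 (1982) 1063; N. Ishibashi, H. Kawai, Y. Kitazawa and A. Tsuchiya, Nucl. Phys. B498 (1997) 467.

[3] W. Krauth and M. Staudacher, *Finite Yang-Mills integrals*, Phys. Lett. B435 (1998) 350.

[4] P. Austing and J. F. Wheater, *The convergence of Yang-Mills integrals*, hep-th/0101071; *Convergent Yang-Mills matrix theories*, hep-th/0103159.

[5] A. Guionnet and É. Maurel-Segala, *Matrix models at low temperature*, arXiv:2210.05239.

[6] T. Hotta, J. Nishimura and A. Tsuchiya, *Dynamical aspects of large N reduced models*, hep-th/9811220.

[7] W. Li and X. Su, *Bootstrapping Yang-Mills matrix integrals*, arXiv:2510.06704.

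[8] X. Su, *Free cumulants and the analytic trajectory bootstrap for Yang-Mills matrix integrals*, arXiv:2611.38886.

[9] A. Martina and H. Murali, *On the strong coupling limit of Yang-Mills matrix models*, arXiv:2607.21593.

[10] Y. Dabrowski, *A note about proving non-Γ under a finite non-microstates free Fisher information assumption*, arXiv:0804.2906.

[11] M. B. Hastings, *Random unitaries give quantum expanders*, Phys. Rev. A76 (2007) 032315.

[12] T. Banks, N. Seiberg and S. Shenker, *Branes from matrices*, hep-th/9612157; R. C. Myers, *Dielectric-branes*, hep-th/9910053.

[13] T. Azuma, *Matrix models and the gravitational interaction*, hep-th/0401120.

[14] T. Mai, R. Speicher and M. Weber, *Absence of algebraic relations and of zero divisors under the assumption of finite non-microstates free Fisher information*, arXiv:1407.5715.

[15] A. Buchholz, *Operator Khintchine inequality in non-commutative probability*, Math. Ann. 319 (2001) 1.

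[16] S. J. Szarek, *Metric entropy of homogeneous spaces*, Banach Center Publ. 43 (1998) 395.
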